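\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\vW}{v^{\mathrm{W}}}
\newcommand{\vLP}{v^{\mathrm{LP}}}

\begin{document}

\title{The exact worst-case performance of Whittle's index for restless projects and queueing control: a conservation-law approach}
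\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the worst-case performance of Whittle's index policy on the class of \emph{substitutive} restless bandits, in which effort spent on a project never makes it more likely to need effort later. The class contains the birth--death projects with monotone index that arise in routing and production scheduling. The results are as follows.
(i) If at most $M$ out of any number of heterogeneous projects may be engaged, the policy earns at least a fraction $\gamma_M=1-M^Me^{-M}/M!\ge 1-1/e$ of the optimal long-run average reward, whatever the rates and state spaces.
(ii) Under any matroid constraint, its worst-case ratio is exactly the correlation gap of the matroid.
(iii) No index that scales with a project's rewards can guarantee more than $\gamma_M$, so Whittle's index is minimax optimal among such indices.
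(iv) The routing policy of Ni\~no-Mora (2002) earns at least $1-(1-1/m)^m$ of the optimal net reward on $m$ parallel queues, and this is the exact worst-case ratio of Whittle's policy for a make-to-stock queue with $m$ products.
(v) Two inequalities on marginal workloads give a ratio of $1/2$ for discounted problems and for projects with resets.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much reward can be lost by scheduling a finite collection of \emph{restless bandits (RBs)} with Whittle's index, and whether another index could lose less. We answer both questions exactly for a class of projects that includes standard models of queueing control. Three lines of work form the background.

\subsection*{Performance of index policies}

An RB is a Markovian project that is either engaged or rested, and that can change state in both cases. Optimal scheduling of RBs is PSPACE-hard \cite{PT}. Whittle \cite{W88} proposed to attach to each state the charge for effort at which the two actions are equally good, and to engage the projects with the largest such indices. Ni\~no-Mora \cite{NM01,NM02} developed \emph{partial conservation laws (PCLs)} to prove that the index exists and to compute it. In \cite[Sections 8--9]{NM02} he derived index policies for routing to parallel queues and for make-to-stock scheduling, and left open their approximate and asymptotic analysis.

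The general theory of the policy's performance is asymptotic; see the survey \cite{NM23}. Weber and Weiss \cite{WW} proved optimality in the limit of many identical projects, provided that a fluid model has a global attractor. Verloop \cite{V} allowed several project types, and Gast, Gaujal and Yan \cite{GGY} obtained an exponential rate. Other policies need no attractor \cite{HXCW}, even with fully heterogeneous projects \cite{ZHW}. The error bounds in these works involve constants that depend on the dynamics. They say little about a given system with one server, which is the setting of \cite{NM02}. For routing models there are numerical studies and light- and heavy-traffic results \cite{GKO,SKH}.

\subsection*{Approximation algorithms for RBs}

Guha, Munagala and Shi \cite{GMS} gave factor-2 algorithms for several classes of RBs. Their policies use a global Lagrange multiplier, either to define new priorities or to modify Whittle's. They also showed that Whittle's policy can lose an unbounded factor, and that no index policy is optimal for their channel model. Constant factors for simple greedy rules are known in particular models: $1.51$ for a machine replenishment problem, where the rule coincides with Whittle's \cite{MS}, and $e/(e-1)$ for bandits with deterministic blocking times \cite{BSSS}. Randomized policies based on linear programming (LP) attain correlation-gap ratios for blocking and recharging bandits \cite{PC,PCS}. We know of no earlier sharp ratio for the unmodified Whittle policy on a general class of RBs, and of no earlier result identifying a best index in the worst case.

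\subsection*{Conservation laws and correlation gaps}

Conservation laws express a policy's reward as a weighted sum of workloads, with one term for each level of the index \cite{BN,NM02}. They have been used to obtain model-dependent additive bounds on suboptimality \cite{GN,GNA}. The \emph{correlation gap} \cite{ADSY,CCPV,Y} measures what a set function loses when its argument is sampled independently, rather than with the best correlation.

Our proof joins these ideas. At each level of the index, the relevant workload under Whittle's policy is at least the capacity that would be used by projects evolving \emph{independently}. The coupled process is compared with the independent one through a Poisson equation, so its stationary law never has to be found.

\subsection*{Goals, contributions, and structure}

Call a project \emph{substitutive} if engaging it now never raises the probability that it will be in a high-index state at a later time (Definition \ref{d:sub}). Suppose that at most $M$ projects can be engaged, and let
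\[
\gamma_M=1-\frac{M^Me^{-M}}{M!}\ \ge\ \max\Big\{1-\frac1e,\ 1-\frac1{\sqrt{2\pi M}}\Big\}.
\]
The main result is that, over all finite collections of substitutive projects,
\begin{equation}\label{e:minimax}
\max_{\text{homogeneous indices}}\ \ \inf_{\text{instances}}\ \
\frac{\text{reward of the index policy}}{\text{optimal reward}}=\gamma_M ,
\end{equation}
\emph{and Whittle's index attains the maximum}. Rewards are long-run averages, measured above the reward of resting every project. An index is \emph{homogeneous} if it scales with the project's rewards. We also find the exact ratio of Whittle's policy under every matroid constraint.

Section \ref{s:mot} describes the motivating models, and Section \ref{s:model} the general one. Section \ref{s:laws} derives the conservation laws. Section \ref{s:main} proves the guarantee (Theorem \ref{t:main}), and Section \ref{s:app} applies it to queues. Section \ref{s:sharp} shows that it is sharp and cannot be improved by changing the index (Theorems \ref{t:sharp} and \ref{t:minimax}). Section \ref{s:half} treats discounting and resets, and Section \ref{s:end} concludes. The appendices cover discrete time and show that PCL-indexability alone gives no guarantee.

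\section{Motivating problems: routing and make-to-stock scheduling}\label{s:mot}

\subsection{Birth--death projects}\label{s:bd}

Consider a buffer holding $j\in\{0,\dots,n\}$ items. While the project is engaged and $j<n$, items enter at rate $\lambda>0$. Under either action, items leave at rate $\mu_j$, where $\mu_0=0$. Each departure earns $p\ge0$, and holding costs accrue at rate $h_j$, where $h_0=0$. The reward rate is thus $p\mu_j-h_j$. Write $\Delta\mu_j=\mu_j-\mu_{j-1}$, and similarly $\Delta h_j$.

\begin{assumption}\label{a:bd}
The sequence $\mu_j$ is concave and nondecreasing, with $\mu_1>0$. The sequence $h_j$ is convex and nondecreasing.
\end{assumption}

This is Assumption 5 of \cite{NM02} for a constant arrival rate. Our active action opens the entry gate, whereas in \cite{NM02} it shuts the gate.

\subsection{Two control problems}

In both problems there are $m$ such projects, with their own parameters, and at most one can be engaged.

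In \emph{admission control and routing}, a Poisson stream of rate $\lambda$ feeds $m$ queues. Engaging a queue directs the stream to it, and engaging none rejects arrivals. The parameters $\lambda$ and $p$ are common to all queues, and $p$ may equally be read as a rejection charge.

In \emph{make-to-stock scheduling with lost sales} \cite{VW}, one machine makes $m$ products. Product $k$ has its own production rate $\lambda_k$, demand rate and storage cost. Its unit revenue $p_k$ is its price plus the penalty avoided by not losing a sale.

We shall solve the following problems for a general class of RBs.
\begin{description}
\item[Problem 1:] Find the fraction of the optimal reward that Whittle's index policy is sure to earn.
\item[Problem 2:] Decide whether a different index can guarantee a larger fraction.
\end{description}

\section{RBs under a matroid constraint}\label{s:model}

\subsection{The scheduling problem and its LP relaxation}

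Projects are labeled by $k\in K=\{1,\dots,m\}$. We drop the label when discussing one project. A project has a finite state space $N$, generator matrices $Q^0,Q^1$, and reward-rate vectors $R^0,R^1$, where $0$ stands for resting and $1$ for engaging.

The sets of projects that can be engaged together are the independent sets of a loopless matroid on $K$, with rank function $f$. The main case is $f(A)=\min(|A|,M)$. Write $y(A)=\sum_{k\in A}y_k$, and let
\[
\cP=\{y\in\mathbb{R}_+^K:\ y(A)\le f(A)\text{ for all }A\subseteq K\}
\]
be the matroid polytope. A policy chooses an effort vector $a(t)\in\cP$ nonanticipatively. The state $X_k(t)$ of project $k$ then moves with generator $(1-a_k)Q_k^0+a_kQ_k^1$, earning rewards in the same proportions. Projects jump one at a time. Since the model is linear in $a$, allowing fractional effort does not change the optimal value.

Fix an initial state, and let $v^*$ be the optimal long-run average reward. Any limit point of a project's expected state-action frequencies lies in
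\[
\cX=\{x=(x^0,x^1)\ge0:\ x^0Q^0+x^1Q^1=0,\ \ (x^0+x^1)\one=1\}.
\]
For $x\in\cX$, put $v(x)=x^0R^0+x^1R^1$ and $b(x)=x^1\one$. Whittle's relaxation is
\begin{equation}\label{e:lp}
v^*\le\vLP=\max\Big\{\sum_k v(x_k):\ x_k\in\cX_k,\ \ (b(x_k))_{k\in K}\in\cP\Big\}.
\end{equation}

\subsection{Marginal workloads and the index policy}

For $S\subseteq N$, the \emph{$S$-active policy} engages a project exactly when its state is in $S$. Denote its generator and reward vector by $Q^S$ and $R^S$. Call $S$ \emph{unichain} if $Q^S$ has one recurrent class. The Poisson equations
\begin{equation}\label{e:poisson}
b^S\one=\one_S+Q^SH^S,\qquad v^S\one=R^S+Q^SV^S
\end{equation}
then determine the activity rate $b^S$ and the reward rate $v^S$. They determine $H^S$ and $V^S$ up to additive constants. The \emph{marginal workloads} and \emph{marginal rewards} are
\[
w^S=\one+(Q^1-Q^0)H^S,\qquad r^S=R^1-R^0+(Q^1-Q^0)V^S .
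\]

Given numbers $(\nu_j)_{j\in N}$ and a charge $s\ge0$, let $S(s)=\{j:\nu_j>s\}$. We write $b(s)$, $v(s)$ and $w_j(s)$ for the quantities attached to $S(s)$, and set
\[
A_j(s)=r_j^{S(s)}-s\,w_j^{S(s)}.
\]

\begin{definition}[Indexability]\label{d:ind}
A project is \emph{indexable}, with index $(\nu_j)$, if for every $s\ge0$ the set $S(s)$ is unichain, $A_j(s)\ge0$ whenever $\nu_j\ge s$, and $A_j(s)\le0$ whenever $\nu_j\le s$.
\end{definition}

These are the optimality equations for one project whose effort is charged at rate $s$. So $\nu_j$ is Whittle's index; only charges $s\ge0$ matter because resting is always allowed. A state in which the two actions coincide is \emph{uncontrollable}, and has index $0$.

We subtract a constant from each project's rewards so that $v^\emptyset=0$. \emph{All ratios refer to this normalization.} It leaves the index unchanged, and it already holds in Section \ref{s:mot}.

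\emph{Whittle's policy} scans the projects with positive current index in decreasing order of index. It engages each one that keeps the engaged set independent. Ties are broken by any stationary rule. Let $\vW$ be its average reward. Below, $\E$ and $\Prob$ refer to the limiting time-average law of the joint state $X$, which is an invariant law. With $Z_s=\{k:X_k\in S_k(s)\}$, the greedy construction gives
\begin{equation}\label{e:greedy}
\sum_{k\in Z_s}a_k=f(Z_s),\qquad s\ge0 .
\end{equation}

\subsection{Substitutive projects}

For a unichain set $S$, let
\[
q^S(t)=e^{tQ^S}\one_S,\qquad \delta^S(t)=(Q^0-Q^1)\,q^S(t).
\]
Thus $q_j^S(t)$ is the probability that the $S$-active policy, started at $j$, is active at time $t$. The quantity $\delta_j^S(t)$ is the rate at which initial effort lowers this probability. Since $q^S(t)\to b^S\one$ exponentially fast, we can take $H^S=\int_0^\infty(q^S(t)-b^S\one)\,dt$. Hence
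\begin{equation}\label{e:delta}
1-w_j^S=\int_0^\infty\delta_j^S(t)\,dt .
\end{equation}

\begin{definition}[Substitutive project]\label{d:sub}
An indexable project is \emph{substitutive} if $\delta^{S(s)}(t)\ge0$ for all $s,t\ge0$.
\end{definition}

\begin{lemma}\label{l:mono}
An indexable project is substitutive in each of the following cases.
\begin{itemize}
\item[(a)] For some partial order on $N$, the index is nondecreasing, each $Q^{S(s)}$ is stochastically monotone, and $(Q^0-Q^1)\phi\ge0$ for all nondecreasing $\phi$.
\item[(b)] Both generators are of birth--death type, engaging weakly raises birth rates and weakly lowers death rates, and $\nu_j$ is nonincreasing on the controllable states $0,\dots,n-1$, with $\nu_n\le\max(\nu_{n-1},0)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), $\one_{S(s)}$ is nondecreasing, and hence so is $q^{S(s)}(t)$. In (b), each $S(s)$ is an initial segment. Birth--death processes are stochastically monotone, so the same argument applies with the order reversed.
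\end{proof}

Case (b) and its mirror image allow arbitrary state-dependent rates. They cover, for example, machine repair and finite queues with abandonment, whenever the index is monotone.

\subsection{The correlation gap}

For $y\in[0,1]^K$, let $W(y)$ be a random set containing each $k$ independently with probability $y_k$. The multilinear extension of $f$ is $F(y)=\E f(W(y))$. It is affine in each coordinate, and
\begin{equation}\label{e:partial}
\partial_kF(y)=\E\big[f(W(y)\cup\{k\})-f(W(y)\setminus\{k\})\big]\in[0,1].
\end{equation}
Define the correlation gap of the matroid as
\[
\kappa(f)=\inf_{0\ne y\in\cP}\ \frac{F(y)}{y(K)} .
\]
We use two known facts. For every matroid, $\kappa(f)\ge1-1/e$ \cite{CCPV}. For $f(A)=\min(|A|,M)$ with $M\le m$,
\begin{equation}\label{e:kappa}
\kappa(f)=\frac1M\,\E\min\{M,\mathrm{Bin}(m,M/m)\}\ \ge\ \frac1M\,\E\min\{M,\mathrm{Poisson}(M)\}=\gamma_M ;
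\end{equation}
see \cite{Y}. For $M=1$ this gives $\kappa(f)=1-(1-1/m)^m$.

\section{Conservation laws and the decomposition of rewards}\label{s:laws}

This section concerns a single project. Lemma \ref{l:dec} is the average-reward form of the decomposition laws in \cite[Propositions 4 and 6]{NM02}. Proposition \ref{p:layer}(b) is an integral form of the index-based objective representation in \cite[Theorem 1]{NM02}. We include proofs, since we assume only indexability.

\begin{lemma}[Decomposition laws]\label{l:dec}
For $x\in\cX$ and unichain $S$,
\[
b(x)=b^S-\sum_{j\in S}w_j^Sx_j^0+\sum_{j\notin S}w_j^Sx_j^1,\qquad
v(x)=v^S-\sum_{j\in S}r_j^Sx_j^0+\sum_{j\notin S}r_j^Sx_j^1 .
\]
\end{lemma}
\begin{proof}
By \eqref{e:poisson}, $a+(Q^aH^S)_j=b^S+(a-\one_S(j))w_j^S$ for $a\in\{0,1\}$. Multiply by $x_j^a$, sum, and use $x^0Q^0+x^1Q^1=0$. The second identity is proved in the same way.
\end{proof}

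\begin{lemma}\label{l:pivot}
Let $S$ and $S'$ be unichain. Suppose that $r_j^S=s\,w_j^S$ for every $j$ in their symmetric difference. Then
\[
v^S-sb^S=v^{S'}-sb^{S'},\qquad r^S-sw^S=r^{S'}-sw^{S'} .
\]
\end{lemma}
\begin{proof}
The vector $U=V^S-sH^S$ satisfies $(v^S-sb^S)\one=R^S-s\one_S+Q^SU$. Switching the action in state $j$ changes the $j$th entry of the right side by $\pm(r_j^S-sw_j^S)$. So $U$ also solves the Poisson equation for $S'$, with the same constant. Both claims follow from uniqueness.
\end{proof}

For an indexable project and $x\in\cX$, define the \emph{workload at level $s$} by
\begin{equation}\label{e:Phi}
\Phi(x,s)=\sum_{j\in S(s)}x_j^1+\sum_{j\notin S(s)}(1-w_j(s))\,x_j^1 .
\end{equation}
Effort in states with index above $s$ counts in full. Effort in other states counts by the amount of future high-index work that it removes.

\begin{proposition}[Decomposition by levels]\label{p:layer}
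For an indexable project and $x\in\cX$, the following holds.
\begin{itemize}
\item[(a)] $v(x)\le\int_0^\infty\min\{b(x),b(s)\}\,ds$.
\item[(b)] If $x_j^1=0$ whenever $\nu_j\le0$, then $v(x)=\int_0^\infty\Phi(x,s)\,ds$.
\end{itemize}
\end{proposition}
\begin{proof}
The set $S(s)$ changes at finitely many charges. The states that leave it at charge $s$ satisfy $A_j(s)=0$. By Lemma \ref{l:pivot}, the functions $\Gamma(s)=v(s)-sb(s)$ and $A_j(s)$ are therefore continuous. They are piecewise linear, with slopes $-b(s)$ and $-w_j(s)$. For large $s$ we have $S(s)=\emptyset$, $\Gamma(s)=0$ and $w_j(s)=1$.

(a) Lemma \ref{l:dec} and the signs of the $A_j(s)$ give $v(x)-sb(x)\le\Gamma(s)$, with equality for the $S(s)$-active policy. So $\Gamma$ is a maximum of affine functions, and $b(s)$ is nonincreasing. With $\sigma=\inf\{s\ge0:b(s)\le b(x)\}$,
\[
v(x)\le\sigma b(x)+\Gamma(\sigma)=\sigma b(x)+\int_\sigma^\infty b(s)\,ds=\int_0^\infty\min\{b(x),b(s)\}\,ds .
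\]

(b) Let $\nu_j>0$, and take $\bar s$ larger than all indices. Since $A_j(\nu_j)=0$,
\[
r_j^\emptyset-\bar s=A_j(\bar s)=-\int_{\nu_j}^{\bar s}w_j(s)\,ds,
\qquad\text{so}\qquad
r_j^\emptyset=\nu_j+\int_{\nu_j}^\infty(1-w_j(s))\,ds .
\]
The last expression is the coefficient of $x_j^1$ in $\int_0^\infty\Phi(x,s)\,ds$. Lemma \ref{l:dec} with $S=\emptyset$ gives $v(x)=\sum_jr_j^\emptyset x_j^1$, which proves the claim.
\end{proof}

\section{Performance of Whittle's policy}\label{s:main}

\subsection{Comparison with independent projects}

Fix a unichain set $S_k$ for each project. For a joint state $\bj=(j_k)_{k\in K}$, put
\[
Z(\bj)=\{k:j_k\in S_k\},\qquad \bq(t,\bj)=\big(q^{S_k}_{j_k}(t)\big)_{k\in K},\qquad \bb=(b^{S_k})_{k\in K},
\]
and define
\begin{equation}\label{e:D}
D_k(\bj)=\int_0^\infty\partial_kF(\bq(t,\bj))\,\delta^{S_k}_{j_k}(t)\,dt .
\end{equation}

\begin{proposition}[Comparison identity]\label{p:comp}
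Let $a(\cdot)$ be any stationary policy, and let $X$ have an invariant law of that policy. Then, with $Z=Z(X)$,
\begin{equation}\label{e:comp}
\E f(Z)=F(\bb)+\E\sum_{k\in Z}(1-a_k)D_k(X)-\E\sum_{k\notin Z}a_kD_k(X).
\end{equation}
\end{proposition}
\begin{proof}
Let $L$ be the generator of the joint process in which each project follows its $S_k$-active policy, ignoring the constraint. Define
\[
G(\bj)=\int_0^\infty\big[F(\bq(t,\bj))-F(\bb)\big]\,dt ,
\]
which converges because $\bq(t,\bj)\to\bb$ exponentially fast.

As a function of $j_k$ alone, $F(\bq(t,\bj))$ is a constant plus $\partial_kF(\bq(t,\bj))\,q_{j_k}^{S_k}(t)$, and this partial derivative does not depend on $j_k$. The backward equations therefore give
\[
L\,F(\bq(t,\cdot))(\bj)=\sum_k\partial_kF(\bq(t,\bj))\,\big(Q_k^{S_k}q^{S_k}(t)\big)_{j_k}=\frac{d}{dt}F(\bq(t,\bj)).
\]
Since $F(\bq(0,\bj))=f(Z(\bj))$, integration yields $LG=F(\bb)-f(Z)$. For the same reason, applying $Q_k^0-Q_k^1$ to the $k$th argument of $G$ gives $D_k$.

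The generator $L^a$ of the given policy differs from $L$ only in the effort levels. Hence
\[
L^aG=F(\bb)-f(Z)+\sum_k(\one_Z(k)-a_k)D_k .
\]
The left side has mean zero under an invariant law.
\end{proof}

\subsection{The guarantee}

Write $\bb(s)=(b_k(s))_{k\in K}$ for the activity rates of the isolated projects at charge $s$.

\begin{theorem}[Performance guarantee]\label{t:main}
If all projects are substitutive, then from every initial state
\begin{equation}\label{e:main}
\vW\ \ge\ \int_0^\infty F(\bb(s))\,ds\ \ge\ \kappa(f)\,\vLP\ \ge\ \kappa(f)\,v^* .
\end{equation}
In particular $\vW\ge(1-1/e)v^*$ for every matroid, and $\vW\ge\gamma_Mv^*$ when the constraint is that at most $M$ projects be engaged.
\end{theorem}
\begin{proof}
Let $x_k\in\cX_k$ be the state-action frequencies under Whittle's policy. Fix $s\ge0$, and apply Proposition \ref{p:comp} with $S_k=S_k(s)$. Substitutivity, \eqref{e:delta} and \eqref{e:partial} give
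\[
0\le D_k(\bj)\le1-w_{k,j_k}(s).
\]
We use the lower bound in the first sum of \eqref{e:comp}, and the upper bound in the second. Together with \eqref{e:greedy} and \eqref{e:Phi}, this yields
\[
F(\bb(s))\le\E\sum_{k\in Z_s}a_k+\E\sum_{k\notin Z_s}a_k\big(1-w_{k,X_k}(s)\big)=\sum_k\Phi_k(x_k,s).
\]
The policy engages only projects with positive index. By Proposition \ref{p:layer}(b), the right side integrates over $s$ to $\vW$. This is the first inequality.

Let $y\in\cP$ be the vector of activity rates in an optimal solution of \eqref{e:lp}. The componentwise minimum $y\wedge\bb(s)$ also belongs to $\cP$, and $F$ is nondecreasing. Therefore
\[
F(\bb(s))\ge F(y\wedge\bb(s))\ge\kappa(f)\sum_k\min\{y_k,b_k(s)\}.
\]
Integrating and applying Proposition \ref{p:layer}(a) gives the second inequality.
\end{proof}

\begin{remark}
For $M=1$ the first bound reads
\[
\vW\ge\int_0^\infty\Big(1-\prod_k(1-b_k(s))\Big)ds .
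\]
It uses only single-project quantities. It has the same form as Whittle's formula \cite{W80} for the optimal value of a classic discounted bandit problem.
\end{remark}

The bound also gives explicit rates of asymptotic optimality. No attractor, mixing bound or fixed set of project types is needed.

\begin{corollary}\label{c:rate}
Let $f(A)=\min(|A|,M)$, let $B(s)=\sum_kb_k(s)$, and let $\bar\nu\ge0$ bound all indices from above. For substitutive projects,
\[
\vLP-\vW\le\min\Big\{\frac{\vLP}{\sqrt{2\pi M}},\ \ \sqrt{\frac{\pi m}{8}}\int_0^{\bar\nu}e^{-2(B(s)-M)^2/m}\,ds\Big\}.
\]
\end{corollary}
\begin{proof}
The first bound follows from Theorem \ref{t:main} and Stirling's inequality. For the second, let $Y_s=|W(\bb(s))|$, which has mean $B(s)$. By Proposition \ref{p:layer}(a) and \eqref{e:main}, the gap is at most
\[
\int_0^{\bar\nu}\big[\min\{M,B(s)\}-\E\min\{M,Y_s\}\big]\,ds .
\]
The integrand equals $\E(Y_s-M)^+$ if $B(s)\le M$, and $\E(M-Y_s)^+$ otherwise. With $d=|B(s)-M|$, Hoeffding's inequality bounds it by $\int_0^\infty e^{-2(d+u)^2/m}du\le\sqrt{\pi m/8}\,e^{-2d^2/m}$.
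\end{proof}

The gap is thus exponentially small in $m$ when $B(s)/m$ stays away from $M/m$. This corresponds to the nonsingularity condition of \cite{GGY}.

\section{Applications to routing and make-to-stock scheduling}\label{s:app}

\subsection{Birth--death projects are substitutive}

Consider the project of Section \ref{s:bd}. Its indexability is due to Ni\~no-Mora \cite[Corollary 5]{NM02}. We give a short proof in our conventions. Let $g_0=1$, $g_j=\lambda^j/(\mu_1\cdots\mu_j)$ and $z_j=g_0+\dots+g_j$.

\begin{proposition}\label{p:bd}
Under Assumption \ref{a:bd} the project is substitutive. Its index is $\nu_n=0$ and
\begin{equation}\label{e:index}
\nu_j=\lambda\,(p-\eta_j),\qquad
\eta_j=\frac{\sum_{i=0}^jz_i\,\Delta h_{i+1}}{\sum_{i=0}^jz_i\,\Delta\mu_{i+1}},\qquad 0\le j<n .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Monotonicity.} For $i\le j\le n-2$, Assumption \ref{a:bd} gives $\Delta h_{i+1}\Delta\mu_{j+2}\le\Delta\mu_{i+1}\Delta h_{j+2}$. Multiplying by $z_i$ and summing shows that $\eta_j\le\eta_{j+1}$.

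\emph{Threshold policies.} Use the superscript $T$ for the active set $\{0,\dots,T-1\}$, where $0\le T\le n$. This set is unichain, with stationary law $g_j/z_T$ on $\{0,\dots,T\}$. Passing from $T$ to $T+1$ changes the mean of any sequence $\phi_j$ by
\[
\frac{g_{T+1}}{z_Tz_{T+1}}\sum_{j\le T}g_j(\phi_{T+1}-\phi_j)=\frac{g_{T+1}}{z_Tz_{T+1}}\sum_{i\le T}z_i\,\Delta\phi_{i+1}.
\]
By flow balance, $\lambda b^T$ is the mean of $\mu_j$. Taking $\phi=\mu$ and $\phi=h$, we find that $b^{T+1}>b^T$ and $v^{T+1}-v^T=\nu_T(b^{T+1}-b^T)$. Apply Lemma \ref{l:dec} to the set $T$ and the frequencies of policy $T+1$. It gives $r_T^T=\nu_Tw_T^T$.

\emph{Marginal workloads.} For $j<n$ we have $w_j^T=1-\lambda(H_j^T-H_{j+1}^T)$. So \eqref{e:poisson} becomes
\[
b^T=\one\{j<T\}\,w_j^T+\frac{\mu_j}{\lambda}\,(1-w_{j-1}^T),\qquad 0\le j\le n,
\]
with the last term absent for $j=0$. For $T\le j<n$, the equation for state $j+1$ gives $w_j^T=1-\lambda b^T/\mu_{j+1}>0$. For $j<T$, multiply the equations by $g_j$ and sum:
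\[
g_jw_j^T=\sum_{i\le j}g_i\Big(b^T-\frac{\mu_i}{\lambda}\Big)=z_j(b^T-b^j)>0 .
\]

\emph{Indexability.} Divide the real line at the points $\nu_0\ge\dots\ge\nu_{n-1}$. Define a vector function equal to $r^T-sw^T$ between $\nu_T$ and $\nu_{T-1}$, using $T=0$ above $\nu_0$ and $T=n$ below $\nu_{n-1}$. It is well defined and continuous by Lemma \ref{l:pivot}, and it agrees with $A(s)$ for $s\ge0$. Its $j$th entry, for $j<n$, is decreasing and vanishes at $\nu_j$. Its $n$th entry is $-s$. This verifies Definition \ref{d:ind}, and Lemma \ref{l:mono}(b) completes the proof.
\end{proof}

\subsection{Admission control and routing to parallel queues}

The number $\eta_j$ is the admission control index of \cite{NM02}. Since $\lambda$ and $p$ are common to all queues, Whittle's policy sends an arrival to a nonfull queue with the smallest such index, provided that this index is below $p$. This is the policy proposed in \cite[Section 8.1]{NM02}.

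\begin{corollary}\label{c:route}
On any $m$ queues satisfying Assumption \ref{a:bd}, this policy earns at least $1-(1-1/m)^m$ times the optimal average net reward.
\end{corollary}

The bound holds at every load and for all buffer sizes. There is also a bound on costs. Let $\ell_k(y)$ be the loss probability of queue $k$ when it receives the whole stream and admits customers in the states whose admission index is below $y$. Substituting $s=\lambda(p-y)$ in \eqref{e:main} shows that the policy's average holding and rejection cost is at most
\[
\lambda\int_0^p\prod_k\ell_k(y)\,dy .
\]

\subsection{Make-to-stock scheduling}

\begin{corollary}\label{c:mts}
For $m$ products satisfying Assumption \ref{a:bd}, Whittle's policy earns at least $1-(1-1/m)^m$ times the optimal average reward.
\end{corollary}

\begin{remark}
Veatch and Wein \cite{VW} rank products by Whittle's index, a value per unit of machine time. The policy in \cite[Section 8.2]{NM02} ranks them by the value per item, $\nu_k(j)/\lambda_k$. That paper notes that the two policies differ.

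The second ranking has no constant guarantee. Take two products with unit buffers, unit demand rates and no storage costs, and let $(\lambda_1,p_1)=(\varepsilon,2)$ and $(\lambda_2,p_2)=(1,1)$. Product 1 gets priority and leaves the machine free for at most a fraction $\varepsilon$ of the time. The reward is at most $3\varepsilon$, while making only product 2 earns $1/2$.
\end{remark}

\section{Sharpness and minimax optimality}\label{s:sharp}

\subsection{Projects on separated time scales}

A \emph{test project} with speed $\tau$, load $\theta$ and value $c$, all positive, is the project of Section \ref{s:bd} with
\[
\lambda=\tau,\qquad \mu_j=\theta\tau\ \ (j\ge1),\qquad h\equiv0,\qquad p=c/\tau .
\]
By \eqref{e:index}, its index is $c$ in every nonfull state. By flow balance, its average reward is $c$ times the mean effort that it receives while nonfull. In isolation, when engaged in all nonfull states, its activity rate is
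\begin{equation}\label{e:btest}
b=1-\frac{1}{1+\theta+\dots+\theta^n}.
\end{equation}

\begin{lemma}\label{l:sep}
Fix the matroid, the buffer size $n$ and the loads $\theta_k$ of $m$ test projects, and let $\tau_1<\dots<\tau_m$. Consider the policy that engages nonfull projects greedily in the order $1,\dots,m$. Its mean number of engaged projects is at most
\[
F(\bb)+C\sum_{k=2}^m\frac{\tau_{k-1}}{\tau_k},
\]
where $\bb$ is given by \eqref{e:btest} and $C$ does not depend on the speeds.
\end{lemma}
\begin{proof}
Apply Proposition \ref{p:comp} with $S_k=\{0,\dots,n-1\}$. The number of engaged projects is $f(Z)$, and the last sum in \eqref{e:comp} vanishes. It remains to bound $D_k(\bj)$ when $k\in Z(\bj)$ and $a_k=0$.

In that case $k\ge2$, and $k$ is spanned by $I=Z(\bj)\cap\{1,\dots,k-1\}$. The difference in \eqref{e:partial} is then zero whenever the random set contains $I$. A project $l\in I$ can leave $S_l$ only by a birth, so $1-q^{S_l}_{j_l}(t)\le\tau_lt$. Hence $\partial_kF(\bq(t,\bj))\le m\tau_{k-1}t$.

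By a change of time, $\delta_j^{S_k}(t)=\tau_k\hat\delta_{k,j}(\tau_kt)$, where $\hat\delta_{k,j}$ is the corresponding function for speed one. It is nonnegative and decays exponentially. Therefore
\[
D_k(\bj)\le m\,\frac{\tau_{k-1}}{\tau_k}\int_0^\infty u\,\hat\delta_{k,j_k}(u)\,du . \qedhere
\]
\end{proof}

\subsection{The exact ratio of Whittle's policy}

\begin{theorem}[Sharpness]\label{t:sharp}
For every loopless matroid, the infimum of $\vW/v^*$ over substitutive instances with $v^*>0$ equals $\kappa(f)$. The infimum is the same over test projects alone.
\end{theorem}
\begin{proof}
Theorem \ref{t:main} gives the lower bound. Let $\theta$ be an interior point of $\cP$, so that $0<\theta_k<1$. Take test projects with loads $\theta_k$, buffer size $n$, and values $1+\varepsilon\ge c_1>\dots>c_m\ge1$.

Whittle's policy is the policy of Lemma \ref{l:sep}, and \eqref{e:btest} gives $\bb\le\theta$. With sufficiently separated speeds,
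\[
\vW\le(1+\varepsilon)\,(F(\theta)+\varepsilon).
\]
The constant effort vector $a=\theta$ is feasible. It makes each project's birth and death rates equal, so each state is uniformly distributed. Hence $v^*\ge\theta(K)\,n/(n+1)$.

Letting $\varepsilon\to0$ and $n\to\infty$ shows that the infimum is at most $F(\theta)/\theta(K)$. The interior of $\cP$ is dense in $\cP$, which finishes the proof.
\end{proof}

Test projects are make-to-stock products. So the constant in Corollary \ref{c:mts} is exact for every $m$; for two products it is $3/4$.

\subsection{No homogeneous index does better}

Fix $M$. An \emph{index rule} assigns a real number to each controllable state of each project, using only that project's data and $M$. Its policy engages up to $M$ projects in controllable states, choosing those with the largest positive indices.

The rule is \emph{homogeneous} if multiplying a project's rewards by $c>0$ multiplies its indices by $c$. This holds for an index that is a price, such as Whittle's index, the per-item index of \cite{NM02}, or the myopic index. No continuity is assumed.

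\begin{theorem}[Minimax optimality]\label{t:minimax}
For every $M$, every homogeneous index rule and every $\varepsilon>0$, there is an instance of two-state test projects on which the rule earns at most $(\gamma_M+\varepsilon)v^*$. Consequently \eqref{e:minimax} holds, and Whittle's index attains the maximum.
\end{theorem}
\begin{proof}
All test projects in this proof have $n=1$. Let $Z$ be the set of empty projects, and fix a small $\xi>0$.

\emph{Step 1: a benchmark.} Take $m$ projects of load $\theta=M/m$ and arbitrary speeds. Give effort $\min(1,M/|Z|)$ to each project in $Z$. Project $k$ joins $Z$ at rate $\theta\tau_k$ and leaves it at rate $\tau_k\min(1,M/|Z|)$. By detailed balance, the stationary law of $Z$ is proportional to
\[
\theta^{|Z|}\Big/\prod_{i=1}^{|Z|}\min(1,M/i),
\]
whatever the speeds. So $\pi_z=\Prob(|Z|=z)$ satisfies
\begin{equation}\label{e:repair}
\frac{\pi_{z+1}}{\pi_z}=\frac{(m-z)\theta}{\min(z+1,M)} .
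\end{equation}
As $m\to\infty$, each ratio has a positive limit, which equals $1$ for $z\ge M-1$. It follows that $\Prob(|Z|<M)\to0$, so the mean total effort tends to $M$.

Also $b=M/(m+M)$ by \eqref{e:btest}, so $F(\bb)\to\E\min\{M,\mathrm{Poisson}(M)\}=\gamma_MM$. Fix $m$, and with it $\theta$, so that the benchmark has mean effort at least $(1-\xi)M$ and $F(\bb)\le(\gamma_M+\xi)M$.

By homogeneity, the rule gives an empty project of load $\theta$, speed $\tau$ and value $c$ the index $c\,\varphi(\tau)$, for some function $\varphi$.

\emph{Step 2: rules with an unbounded preference between speeds.} If $\varphi(\tau)\le0$ for some $\tau$, the rule earns nothing on projects of that speed, and we are done. Suppose that $\varphi>0$ and $\sup\varphi/\inf\varphi=\infty$. For any $c>0$, there are then speeds with $c\,\varphi(\tau')>\varphi(\tau)$.

Take one project of speed $\tau$ and value $1$, and $m'$ projects of speed $\tau'$ and value $c$, all of load $\theta$. The latter have priority. The number of them that are empty has the law \eqref{e:repair}, with $m'$ in place of $m$. Since $\theta$ is fixed, the probability that this number is below $M$ tends to zero as $m'\to\infty$. The rule therefore earns at most $cM+o(1)$, while $v^*\ge\theta/(1+\theta)$. Its ratio can be made arbitrarily small.

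\emph{Step 3: the remaining rules.} Now $\varphi$ is bounded above and bounded away from zero. So it has a positive finite limit along some sequence of speeds tending to infinity. From this sequence choose $\tau_1<\dots<\tau_m$ such that the numbers $\varphi(\tau_k)$ are within a factor $1+\xi$ of each other, and the error term in Lemma \ref{l:sep} is at most $\xi M$. Set
\[
c_k=(1+\xi)^{(m-k)/m}\ \frac{\max_l\varphi(\tau_l)}{\varphi(\tau_k)}\ \in[1,(1+\xi)^2].
\]
The indices $c_k\varphi(\tau_k)$ are strictly decreasing in $k$, so the rule gives the policy of Lemma \ref{l:sep}. It earns at most $(1+\xi)^2(\gamma_M+2\xi)M$. By Step 1, $v^*\ge(1-\xi)M$. Taking $\xi$ small proves the first claim, and Theorem \ref{t:main} gives the second.
\end{proof}

\section{Discounted rewards and projects with resets}\label{s:half}

\subsection{A guarantee from marginal workloads alone}

The definitions of $\cX$, $\vLP$, the marginal workloads and the index use only the matrices $Q^a$ and the rewards. So do the results of Section \ref{s:laws}. They extend to other criteria by changing these matrices.

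Let $i$ be a project's initial state, and $e_i$ the corresponding unit row vector. For discount rate $\alpha>0$, replace $Q^a$ by $Q^a+\alpha(\one e_i-I)$. In discrete time, with transition matrices $P^a$ and discount factor $0<\beta\le1$, use
\[
\beta P^a+(1-\beta)\one e_i-I ,
\]
where $\beta=1$ is the average criterion.

Under discounting, $\E$ and $\Prob$ refer to the normalized discounted occupation measure of the joint process. Its marginals lie in the modified sets $\cX_k$, and values are multiplied by $\alpha$ or $1-\beta$. The vectors $H^S$ and $V^S$ can be taken to be the usual discounted work and reward functions. Definition \ref{d:ind} then gives the usual discounted index. We keep the normalization $v^\emptyset=0$.

\begin{theorem}\label{t:half}
Under any of these criteria, suppose that each project is indexable and that, for all $s\ge0$,
\begin{equation}\label{e:wbound}
w_j(s)\le b(s)\quad\text{for }j\in S(s),\qquad w_j(s)\le1\quad\text{for }j\notin S(s).
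\end{equation}
Then $\vW\ge\vLP/2$ under every matroid constraint.
\end{theorem}
\begin{proof}
Fix $s$, and let $\Phi_k=\Phi_k(x_k,s)$ under Whittle's policy. The second condition in \eqref{e:wbound}, together with \eqref{e:greedy}, gives
\[
\sum_k\Phi_k\ge\E f(Z_s).
\]
Lemma \ref{l:dec} and the first condition give
\[
\Phi_k=b_k(s)-\sum_{j\in S_k(s)}w_{k,j}(s)\,x_{k,j}^0\ \ge\ b_k(s)\big(1-\Prob(k\in Z_s)\big).
\]
Let $y$ be the activity vector of an optimal LP solution, and let $y'=y\wedge\bb(s)\in\cP$. Then
\[
\sum_k\Phi_k\ge y'(K)-\E\,y'(Z_s)\ge y'(K)-\E f(Z_s).
\]
Adding the two bounds yields $2\sum_k\Phi_k\ge y'(K)$. Now integrate over $s$ and apply both parts of Proposition \ref{p:layer}.
\end{proof}

\subsection{Two applications}

\begin{corollary}
In both models of Section \ref{s:mot}, under Assumption \ref{a:bd} and with any discount rate, Whittle's policy started from the empty system earns at least half the optimal discounted reward.
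\end{corollary}
\begin{proof}
Under Assumption \ref{a:bd}, the problem of minimizing discounted holding costs plus a charge per rejection is indexable, with index nondecreasing in the queue length \cite[Theorem 12]{NM02}. If revenue is credited on entry, our problem with effort charge $s$ is that problem with rejection charge $p-s/\lambda$. Crediting revenue on departure instead adds $\alpha pj$ to the holding cost, which preserves Assumption \ref{a:bd}. In both cases the project is indexable, and the sets $S(s)$ are initial segments.

By stochastic monotonicity, the discounted work function $H_j$ is nonincreasing in $j$. So $w_j=1-\lambda(H_j-H_{j+1})\le1$ for $j<n$, and $w_n=1$. For $j\in S(s)$, the modified Poisson equation reads
\[
b(s)=w_j+\mu_j(H_{j-1}-H_j)+\alpha(H_0-H_j)\ge w_j .
\]
Thus \eqref{e:wbound} holds.
\end{proof}

Next consider a discrete-time project whose state is an age in $\{0,\dots,n\}$. The age grows by one per period, up to $n$, except that engaging the project resets it to $0$ with probability $\sigma>0$. Such projects model maintenance and the age of information \cite{TM}.

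\begin{corollary}
If each such project is indexable with index nondecreasing in age, then $\vW\ge\vLP/2$ under the average criterion.
\end{corollary}
\begin{proof}
For $S=\{T,\dots,n\}$, the Poisson equation is solved by $b^S=1/(1+\sigma T)$ and $H_j=-b^S(T-j)^+$. Hence $w_j^S=1+\sigma(H_0-H_{\min(j+1,n)})$. This is at most $1$, and equals $b^S$ on $S$. For $S=\emptyset$, all marginal workloads equal $1$.
\end{proof}

\section{Concluding remarks}\label{s:end}

For substitutive projects under the average criterion, Problems 1 and 2 have exact answers. Whittle's policy guarantees the correlation gap of the constraint, and with $M$ servers no homogeneous index guarantees more.

The results have limits. The ratios concern the reward gained over resting, and are not ratios of costs. The examples in Section \ref{s:sharp} use widely different entry rates, so the constant in Corollary \ref{c:route}, where all queues share one stream, may be improvable. We do not claim that $1/2$ is sharp in Theorem \ref{t:half}, and its queueing application assumes an empty initial state. Finally, the proof of Theorem \ref{t:minimax} uses homogeneity, and we leave open what other index rules can guarantee.

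\appendix

\section{Theorem \ref{t:main} in discrete time}

Suppose that projects move simultaneously, and independently given the actions, with transition matrices $P^a$. Put $Q^a=P^a-I$. Assume that each $S(s)$-active chain is unichain and aperiodic. Define $q^S(t)=(P^S)^t\one_S$ and $\delta^S(t)=(P^0-P^1)q^S(t)$ for integers $t\ge0$, so that $1-w^S=\sum_t\delta^S(t)$. With Definition \ref{d:sub} read in this sense, Theorem \ref{t:main} and Corollary \ref{c:rate} remain true.

To see this, fix $s$ and let $G(\bj)=\sum_{t\ge0}[F(\bq(t,\bj))-F(\bb(s))]$. Let $X'$ be the next state under Whittle's policy. By independence and multilinearity, $\E[F(\bq(t,X'))\mid X=\bj]=F(\tilde\bq)$, where
\[
\tilde q_k=q_{j_k}^{S_k}(t+1)+(\one_{Z_s}(k)-a_k)\,\delta_{j_k}^{S_k}(t).
\]
The partial derivatives of $F$ lie in $[0,1]$, so
\[
F(\tilde\bq)\ge F(\bq(t+1,\bj))-\sum_{k\notin Z_s}a_k\,\delta_{j_k}^{S_k}(t).
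\]
Summing over $t$ gives
\[
\E[G(X')-G(X)\mid X=\bj]\ge F(\bb(s))-f(Z_s)-\sum_{k\notin Z_s}a_k\big(1-w_{k,j_k}(s)\big).
\]
Taking stationary means yields $F(\bb(s))\le\sum_k\Phi_k(x_k,s)$. The rest of the proof is unchanged.

\section{PCL-indexability alone gives no guarantee}

Let $M=1$ and $L=\varepsilon^{-2}$. Project 1 switches from \emph{off} to \emph{on} at rate $1/\varepsilon$, and back at rate $L$, under either action. It earns at rate $2$ when on and engaged, and earns nothing otherwise. Its marginal workloads equal $1$, and its index is $2$ when on and $0$ when off.

Project 2 moves from \emph{cold} to \emph{warm} at rate $1$ under either action. When warm and engaged, it stays warm and earns at rate $1$. When warm and rested, it turns cold at rate $L$. It has no other rewards. In the warm state, $r^S=w^S=1$ for $S=\emptyset$, and $r^S=w^S=1+L$ for $S=\{\text{warm}\}$. Its index is therefore $1$ when warm and $0$ when cold.

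Both projects are indexable with positive marginal workloads, and so are PCL-indexable. Project 2 is not substitutive, since one of its marginal workloads exceeds $1$.

Whittle's policy gives priority to project 1, which is on for at most a fraction $\varepsilon$ of the time. Flow balance gives
\[
L\,\Prob(\text{on, warm})=\Prob(\text{cold})\le1,\qquad
\varepsilon^{-1}\,\Prob(\text{off, warm})\le2L\,\Prob(\text{on, warm}).
\]
Hence $\Prob(\text{off, warm})\le2\varepsilon$, and $\vW\le4\varepsilon$. Always engaging project 2 earns $1$.

\begin{thebibliography}{99}

\bibitem{ADSY} S. Agrawal, Y. Ding, A. Saberi and Y. Ye. Correlation robust stochastic optimization. \emph{Proc. SODA}, 2010.

\bibitem{BSSS} S. Basu, R. Sen, S. Sanghavi and S. Shakkottai. Blocking bandits. arXiv:1907.11975, 2019.

\bibitem{BN} D. Bertsimas and J. Ni\~no-Mora. Conservation laws, extended polymatroids and multiarmed bandit problems; a polyhedral approach to indexable systems. \emph{Math. Oper. Res.} 21 (1996), 257--306.

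\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. \emph{Proc. IPCO}, 2007.

\bibitem{GGY} N. Gast, B. Gaujal and C. Yan. Exponential convergence rate for the asymptotic optimality of Whittle index policy. arXiv:2012.09064, 2020.

\bibitem{GKO} K. D. Glazebrook, C. Kirkbride and J. Ouenniche. Index policies for the admission control and routing of impatient customers to heterogeneous service stations. \emph{Oper. Res.} 57 (2009), 975--989.

\bibitem{GN} K. D. Glazebrook and J. Ni\~no-Mora. Parallel scheduling of multiclass $M/M/m$ queues: approximate and heavy-traffic optimization of achievable performance. \emph{Oper. Res.} 49 (2001), 609--623.

\bibitem{GNA} K. D. Glazebrook, J. Ni\~no-Mora and P. S. Ansell. Index policies for a class of discounted restless bandits. \emph{Adv. Appl. Probab.} 34 (2002), 754--774.

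\bibitem{GMS} S. Guha, K. Munagala and P. Shi. Approximation algorithms for restless bandit problems. \emph{J. ACM} 58(1), 2010.

\bibitem{HXCW} Y. Hong, Q. Xie, Y. Chen and W. Wang. Achieving exponential asymptotic optimality in average-reward restless bandits without global attractor assumption. arXiv:2405.17882, 2024.

\bibitem{MS} K. Munagala and P. Shi. The stochastic machine replenishment problem. \emph{Proc. IPCO}, 2008.

\bibitem{NM01} J. Ni\~no-Mora. Restless bandits, partial conservation laws and indexability. \emph{Adv. Appl. Probab.} 33 (2001), 76--98.

\bibitem{NM02} J. Ni\~no-Mora. Dynamic allocation indices for restless projects and queueing admission control: a polyhedral approach. \emph{Math. Program. Ser. A} 93 (2002), 361--413. Statement numbers follow the 2023 arXiv version.

\bibitem{NM23} J. Ni\~no-Mora. Markovian restless bandits and index policies: a review. \emph{Mathematics} 11 (2023), 1639.

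\bibitem{PC} O. Papadigenopoulos and C. Caramanis. Recurrent submodular welfare and matroid blocking bandits. arXiv:2102.00321, 2021.

\bibitem{PCS} O. Papadigenopoulos, C. Caramanis and S. Shakkottai. Non-stationary bandits under recharging payoffs: improved planning with sublinear regret. arXiv:2205.14790, 2022.

\bibitem{PT} C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of optimal queuing network control. \emph{Math. Oper. Res.} 24 (1999), 293--305.

\bibitem{SKH} R. Shone, V. A. Knight and P. R. Harper. A conservative index heuristic for routing problems with multiple heterogeneous service facilities. \emph{Math. Methods Oper. Res.} 92 (2020).

\bibitem{TM} V. Tripathi and E. Modiano. A Whittle index approach to minimizing functions of age of information. \emph{Proc. Allerton Conference}, 2019.

\bibitem{VW} M. H. Veatch and L. M. Wein. Scheduling a make-to-stock queue: index policies and hedging points. \emph{Oper. Res.} 44 (1996), 634--647.

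\bibitem{V} I. M. Verloop. Asymptotically optimal priority policies for indexable and nonindexable restless bandits. \emph{Ann. Appl. Probab.} 26 (2016), 1947--1995.

\bibitem{WW} R. R. Weber and G. Weiss. On an index policy for restless bandits. \emph{J. Appl. Probab.} 27 (1990), 637--648.

\bibitem{W80} P. Whittle. Multi-armed bandits and the Gittins index. \emph{J. Roy. Statist. Soc. Ser. B} 42 (1980), 143--149.

\bibitem{W88} P. Whittle. Restless bandits: activity allocation in a changing world. \emph{J. Appl. Probab.} 25A (1988), 287--298.

\bibitem{Y} Q. Yan. Mechanism design via correlation gap. \emph{Proc. SODA}, 2011. arXiv:1008.1843.

\bibitem{ZHW} X. Zhang, Y. Hong and W. Wang. Projection-based Lyapunov method for fully heterogeneous weakly-coupled MDPs. 2025.

\end{thebibliography}

\end{document}
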